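# Unicycles need memory to rendezvous on switching graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fully actuated robots have a memoryless feedback that achieves rendezvous on every uniformly jointly connected switching digraph. Roza, Maggiore and Scardovi showed that unicycles have a continuously differentiable memoryless rendezvous feedback on each fixed rooted digraph. We prove that these two results cannot be combined. For seven or more unicycles, no locally Lipschitz function of body-frame relative positions achieves rendezvous on all uniformly jointly connected switching digraphs. The obstruction disappears if either the switching or the lack of memory is removed. One explicit memoryless law, with no parameter to tune, works on all fixed rooted digraphs of all sizes. One explicit law with a single scalar state per robot works on all uniformly jointly connected switching digraphs.

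## 1. Problem and results

Identify the plane with $\mathbb C$. Robot $j\in\{1,\dots,n\}$ has pose $(x_j,\theta_j)\in G:=\mathbb C\times\mathbb R/2\pi\mathbb Z$ and dynamics
$$\dot x_j=u_je^{i\theta_j},\qquad \dot\theta_j=\omega_j .$$
An edge $j\to k$ of the sensing digraph means that robot $j$ measures
$$y_{jk}=e^{-i\theta_j}(x_k-x_j),$$
the position of $k$ in the body frame of $j$. Let $N_j$ be the set of robots that $j$ senses, and let $D=\max_{j,k}|x_j-x_k|$.

A digraph is *rooted* if some vertex, called a root, can be reached from every vertex. A *signal* is a piecewise constant digraph $\mathcal G(t)$, $t\ge0$, whose intervals of constancy have length at least some $\tau>0$, the *dwell time*. A signal is *admissible* if, for some $T$, the union of its graphs over every interval $[t,t+T]$ is rooted. This is the standard condition of uniform joint connectivity.

A *memoryless law* assigns to each robot $j$ and each possible neighbour set $N$ a locally Lipschitz map
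$$(y_{jk})_{k\in N}\mapsto(u_j,\omega_j).$$
These are the "local and distributed feedbacks" of [1]. The maps may depend arbitrarily on $n$, $j$ and $N$.

A law *solves rendezvous* for a signal if:

- every solution exists for all $t\ge 0$ and satisfies $D(t)\to0$;
- for each $\varepsilon>0$ there is $\delta>0$ such that $D(0)<\delta$ implies $D(t)<\varepsilon$ for all $t\geq0$.

### Previous results

For fully actuated robots, the law $\dot x_j=\sum_{k\in N_j}(x_k-x_j)$ needs no memory and no common frame. It solves rendezvous for every admissible signal. This is the basic theorem of consensus theory; see Moreau [2], Ren and Beard [3], and Lin, Francis and Maggiore [4].

For unicycles, Lin, Francis and Maggiore [5] treated fixed digraphs using time-periodic feedback. Dimarogonas and Kyriakopoulos [6] treated changing graphs using discontinuous feedback. Zheng, Lin and Cao [7] studied continuous time-invariant laws. Lee, Tan, Su and Mareels [8] treated jointly connected switching for consensus of full poses, a problem that also uses information about headings.

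The strongest result I know for memoryless laws is that of Roza, Maggiore and Scardovi [1]. On a fixed rooted digraph, the law
$$u_j=|Y_j|\operatorname{Re}Y_j,\qquad \omega_j=-\kappa\operatorname{Im}Y_j,\qquad Y_j=\sum_{k\in N_j}y_{jk}\tag{1}$$
solves rendezvous once $\kappa$ exceeds an unspecified threshold that depends on the graph. They also allow positive weights in the sum. They assume that the graph is fixed "for simplicity of exposition".

### New results

The main theorem shows that this assumption cannot be dropped for any law in their class.

**Theorem 1 (impossibility).** *Let $n\ge7$. No memoryless law solves rendezvous for all admissible signals.*

*More precisely, suppose a memoryless law solves rendezvous on each of the $n$ fixed stars with edge sets $\{j\to k:j\ne k\}$, $k=1,\dots,n$. Then for every $\varepsilon>0$ there are a signal and a solution with $D(0)<\varepsilon$ and $D(t)\not\to0$. The signal has at most one edge at a time, and for some $T$ its union over every interval of length $T$ is strongly connected.*

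In Theorem 1, $T$ and $\tau$ depend on the law and on $\varepsilon$. For the law (1), even knowing them in advance does not help.

**Theorem 2 (high gain does not help).** *There is $n_0$ such that the following holds for all $n\ge n_0$, all $\kappa\neq0$ and all $\tau,\varepsilon>0$. There is a signal with dwell time $\tau$, strongly connected at every instant, for which (1) has a solution with $D(0)<\varepsilon$ and $D(t)\not\to0$.*

For the positive results, let $a_j+ib_j$ be the mean of $y_{jk}$ over $k\in N_j$, taken to be $0$ if $N_j=\emptyset$.

**Theorem 3 (one law for all fixed graphs).** *The continuously differentiable memoryless law*
$$u_j=a_j\sqrt{a_j^2+b_j^2}-\tfrac34a_j^2-\tfrac14b_j^2,\qquad \omega_j=5b_j$$
*solves rendezvous on every fixed rooted digraph, for every $n$. Moreover, $D(t)\le CD(0)/(1+tD(0))$, where $C$ depends only on the graph.*

**Theorem 4 (one scalar state suffices).** *For arbitrary initial values $\lambda_j(0)>0$, the law*
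$$u_j=\lambda_ja_j,\qquad \omega_j=b_j,\qquad \dot\lambda_j=-\lambda_j^2$$
*solves rendezvous for every admissible signal, for every $n$. The positions converge to a common point and the inputs tend to zero. Under any signal, admissible or not, the robots stay within distance $3\max_j\lambda_j(0)$ of the convex hull of their initial positions.*

Thus for $n\ge7$, the least number of internal states per robot with which a time-invariant Lipschitz controller recovers the basic consensus theorem is exactly one.

### Tools

We use two classical facts from control theory.

- **Relaxation** (Filippov–Ważewski; see [9]). Consider finitely many locally Lipschitz vector fields. On a compact time interval, a trajectory of a time-dependent convex combination of them is a uniform limit of trajectories that have the same initial point and switch finitely often among the fields.
- **Accessibility** (Chow, Krener; see [10]). Suppose some smooth vector fields and their brackets span the tangent space throughout a connected open set $O$. Then the set reachable within $O$ from any point by forward flows has nonempty interior. If backward flows are also allowed, this set is all of $O$.

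## 2. Proof of Theorem 1

Fix a law that solves rendezvous on all stars. We first show that switching alone can turn a robot on the spot to any heading. There are then two cases.

- Some robot can move at substantially different angles to a nearby target. It can then be wound around the target, which lets us undo any contraction of the group.
- No robot can do this. A neighbour can then be shown to a robot from a direction in which it causes no motion.

### 2.1 Following one target

Write $(u_{jk},\omega_{jk})$ for the law of robot $j$ when $N_j=\{k\}$. In this situation we say that $j$ *follows* $k$. Write $(u_j^0,\omega_j^0)$ for the constant input used when $N_j=\emptyset$.

On the star with centre $k$, stability forces robots that start at one point to stay together. Hence $u_{jk}(0)e^{i\theta_j}=u_k^0e^{i\theta_k}$ for all headings, so $u_{jk}(0)=u_k^0=0$. A robot without neighbours therefore stays in place, although it may spin.

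When $j$ follows a stationary robot $k$, the vector $y=y_{jk}=re^{i\varphi}$ satisfies
$$\dot y=-u_{jk}(y)-i\omega_{jk}(y)y,\qquad \dot r=-u_{jk}(y)\cos\varphi. \tag{2}$$
We call $\varphi$ the *bearing*. By hypothesis, the origin is globally asymptotically stable for (2). This has three standard consequences.

- **(F1)** Convergence to $0$ is uniform on compact sets.
- **(F2)** No nonzero solution is defined and bounded on $(-\infty,0]$. In particular, $(u_{jk},\omega_{jk})(y)\neq(0,0)$ for $y\ne0$.
- **(F3)** No nonzero solution reaches $0$ in finite time.

Here (F2) follows from (F1), and (F3) follows from uniqueness of solutions.

### 2.2 Moves

In a *move* $j\to k$, robot $j$ follows $k$ for a chosen positive time while all other poses are frozen. A *word* is a finite sequence of moves. Each word acts continuously on the configuration space $G^n$.

**Lemma 1.** *Consider an infinite sequence of moves whose durations lie in a compact subset of $(0,\infty)$. Suppose that, for some $m$, the edges of any $m$ consecutive moves form a strongly connected digraph on all $n$ robots. Then the successive positions produced by these moves occur along a solution for a signal of the kind described in Theorem 1.*

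*Proof.* The only discrepancy is that idle robots may spin. Before each move $j\to k$ with $\omega_j^0\ne0$, insert the empty graph for a time in $[2\pi/|\omega_j^0|,4\pi/|\omega_j^0|)$, chosen to give $j$ the heading it has in the frozen model. No position changes while we wait, and the move does not depend on the other headings. All durations are bounded above and away from zero, which gives $T$ and $\tau$. ∎

A configuration is *attainable* from $q$ if it is a limit of images of $q$ under words. Attainability is transitive, because words act continuously.

By following $k$ for a long time, robot $j$ can *jump* to $k$. That is, we can attain a configuration in which $x_j=x_k$ and every pose other than that of $j$ is unchanged. We have no control over the resulting heading of $j$.

Call robots $1,\dots,4$ the *anchors*, robot 5 the *scout*, and robot 6 the *marker*. Moves made by robots 5, 6 or 7 are *helper moves*. Sections 2.3 and 2.4 hold for any labelling of the robots.

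### 2.3 Four generic anchors give open reachable sets

Place the anchors at distinct points $p=(p_1,\dots,p_4)$. Let $X_l$ be the vector field on $G$ that describes the scout following anchor $l$. Call a set $M\subset G$ *invariant* if it is nonempty, closed and forward invariant under $X_1,\dots,X_4$.

Every invariant set contains a pose *over* $p_1$, meaning a pose with position $p_1$. Indeed, we can take a limit point of a forward $X_1$-orbit.

**Lemma 2.** *There is an open set $\mathcal P\subset\mathbb C^4$ of full measure, consisting of quadruples of distinct points and closed under permutations, such that for $p\in\mathcal P$ every invariant set has nonempty interior in $G$.*

*Proof.* Each $X_l$ is a combination of the forward field $E=(e^{i\theta},0)$ and the turning field $\partial_\theta$. Call a pose *regular* if two of the $X_l$ are linearly independent there.

Let $\mathcal P_0$ be the set of quadruples of distinct points such that, from every pose over $p_1$, some finite concatenation of forward flows reaches a regular pose. This set is open, by continuous dependence and compactness of the circle of headings. Let $\mathcal P$ be the intersection of its images under the 24 permutations.

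*Interior.* Let $p\in\mathcal P_0$ and let $M$ be invariant. Then $M$ contains a pose $g$ at which two fields $X_a,X_b$ are independent. Choose independent constant-coefficient combinations $V,V'$ of $E$ and $\partial_\theta$ whose values at $g$ are strictly positive combinations of $X_a(g)$ and $X_b(g)$.

Both remain positive combinations of $X_a,X_b$ on a connected neighbourhood $O$ of $g$. By a change of time and relaxation, the closed set $M$ contains every forward concatenation of $V$- and $V'$-trajectories from $g$ within $O$. The fields $V,V',[V,V']$ span the tangent space. Hence $M$ has nonempty interior.

*Full measure.* Let $p\notin\mathcal P_0$ have distinct entries. Choose $g=(p_1,\theta)$ from which no regular pose can be reached. For distinct $a,b\in\{2,3,4\}$, write $a\succ b$ if the maximal $X_a$-orbit of $g$, in either direction of time, contains a pose over $p_b$. We claim that $a\succ b$ or $b\succ a$.

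Suppose $a\succ b$ fails, and let $\gamma(t)$, $t\ge0$, be the forward $X_a$-orbit of $g$. It is never over $p_b$, and by (F3) it is never over $p_a$. By (F2), neither $X_a$ nor $X_b$ vanishes on it. It contains no regular pose, so $X_a=\mu(t)X_b$ along it, with $\mu$ continuous and nowhere zero.

Thus $\gamma(t)$ is the point of the $X_b$-orbit of $g$ at time $s(t)=\int_0^t\mu$, and $s$ is monotone. The curve $\gamma$ is bounded and its position tends to $p_a\neq p_b$. This excludes $s\to+\infty$, while (F2) excludes $s\to-\infty$. So $s$ has a finite limit. By boundedness the $X_b$-orbit extends to that time, and it is then over $p_a$. This proves the claim.

Every tournament on three vertices has a directed path through all three. So $a\succ b\succ c$ for some ordering of $2,3,4$. Then $p_b$ is determined by $p_1,\theta,p_a$ and one flow time. In turn, $p_c$ is determined by $p_1,\theta,p_b$ and a second flow time.

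Flows depend locally Lipschitz continuously on time, initial point and target position. Hence $p$ lies in the image of one of six locally Lipschitz maps from open subsets of $\mathbb R^7$ to $\mathbb R^8$. These images have measure zero. ∎

### 2.4 Turning on the spot

Let $Z(q)$ be the set of positions of robot 7 in configurations attainable from $q$ by helper moves. It contains the positions of the anchors. It is closed, because robots 5 and 6 can always finish by jumping to anchor 1, and headings range over a compact set.

**Lemma 3.** *Suppose the anchors of $q$ are at $p\in\mathcal P$.*

*(a) The set $Z(q)$ has nonempty interior.*

*(b) For every angle $\vartheta$, helper moves attain a configuration in which robot 7 has its original position and heading $\vartheta$.*

*Proof.* Let $z$ be the position of robot 7. Let the marker jump to $z$ and stay there. Let $X_6$ be the field of the scout following the marker.

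Consider the nonempty closed subsets of $G$ that are forward invariant under $X_1,\dots,X_4,X_6$. One of them is the closure of the set of poses the scout can reach using these fields. Each of them meets the compact circle of poses over $p_1$. By Zorn's lemma, that closure contains a minimal such set $M$. This is the usual construction of an invariant control set [11].

Bring the scout into $M$. By minimality, each pose of $M$ is attainable from every other, without moving any other robot.

By Lemma 2, $M$ has nonempty interior. Flow maps are open, so this interior is forward invariant under $X_6$. Its projection $U$ to the plane is therefore an open set whose closure contains $z$. We can place the scout at any point of $U$, as often as we wish. Robot 7 can jump to the scout, so $U\subset Z(q)$. This proves (a).

Write $(u,\omega)=(u_{75},\omega_{75})$. We claim that for every $\rho>0$ there is $y$ with
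$$0<|y|<\rho,\qquad |u(y)|<\tfrac{\rho}{2}|\omega(y)|. \tag{3}$$
Suppose not. By (F2), $u$ then has no zero on the punctured disc $0<|y|<\rho$, so it has a constant sign $\sigma$ there. For $0<|y|\le\rho/2$, equation (2) gives
$$\sigma\operatorname{Re}\dot y=-|u|+\sigma\omega\operatorname{Im}y\le0 .$$
For small $\delta>0$, the solution starting at $-\sigma\delta$ stays in $|y|\le\rho/2$ by stability. It therefore satisfies $\sigma\operatorname{Re}y\le-\delta$ forever, which contradicts convergence to $0$.

Now take an open disc in $U$ with centre $z'$ and radius $2\rho$, and take $y$ as in (3). Bring robot 7 to $z'$. Repeat the following step: place the scout at $x_7+e^{i\theta_7}y$, then make the move $7\to5$ for time $h$.

During these moves the input of robot 7 is $(u(y),\omega(y))+O(h)$. As $h\to0$, its motion converges on bounded time intervals to the motion with this constant input. That motion runs around a circle through $z'$ of radius less than $\rho/2$, possibly zero, with nonzero angular speed.

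For small $h$, robot 7 therefore completes a full turn while staying within distance $\rho$ of $z'$. In particular, all the required scout positions lie in $U$. Stop when the heading equals $\vartheta$, and let the scout jump to anchor 1. Letting $z'\to z$ and $\rho\to0$ and passing to a subsequence proves (b). ∎

Call a closed set $Z\subset\mathbb C$ *$l$-saturated about $c$* if it contains every path of robot 7 that starts in $Z$, with any heading, and follows robot $l$ standing at $c$. By Lemma 3(b), if the anchors of $q$ are at $p\in\mathcal P$, then $Z(q)$ is $l$-saturated about $p_l$ for every anchor $l$.

**Lemma 4.** *Let $Z$ be $l$-saturated about $c$. If $Z$ contains an arc of angle $\beta\in[0,2\pi]$ on a circle centred at $c$, then it contains an arc of angle $\beta$ on every smaller concentric circle.*

*Proof.* A path starting on the arc converges to $c$, so it meets every smaller circle. Its rotations about $c$ are again paths of robot 7. Rotate it so that its starting point runs through the arc. ∎

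### 2.5 The wide case

Call an ordered pair $(j,k)$ *wide* if there are $\delta,r_0>0$ such that, for every $0<r\le r_0$, there are bearings $\varphi,\varphi'$ with
$$u_{jk}(re^{i\varphi})\ne0,\qquad u_{jk}(re^{i\varphi'})\ne0,\qquad |\sin(\varphi-\varphi')|>\delta. \tag{4}$$
In this subsection we suppose that some pair is wide. Relabel the robots so that it is $(7,1)$.

The next lemma accumulates a fixed angular gain over many scales. It was suggested by a result of Gordon and Sonin [12] on level crossings of martingales, which we do not use in the proof.

**Lemma 5.** *For each $0<r_1\le r_0$ there is $\rho>0$ with the following property. Every set that is $1$-saturated about $c$ and contains a point at distance $r_1$ from $c$ contains the closed disc of radius $\rho$ about $c$.*

*Proof.* By invariance under rotations and translations, it suffices to treat the smallest set $Z$ that is $1$-saturated about $0$ and contains the point $r_1$. By Lemma 4, $Z$ meets every circle about $0$ of radius at most $r_1$. By the same lemma, it suffices to find one full circle about $0$ in $Z$.

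Write $u=u_{71}$ and fix $\varphi$. Reset the heading at short intervals so that the target has bearing $\varphi$. As the intervals shrink, the path converges to a solution of
$$\dot z=-u(|z|e^{i\varphi})\,e^{-i\varphi}\,z/|z| .$$
Thus $Z$ contains the forward solutions of this equation that start in $Z\setminus\{0\}$. Where $u\cos\varphi\neq0$, these solutions are logarithmic spirals satisfying
$$d\arg z=-\tan\varphi\;d\log|z| .$$
They run inward if $u\cos\varphi>0$ and outward if $u\cos\varphi<0$.

Suppose two bearings $\varphi,\varphi'$ are both inward, or both outward, at all radii in $[r,r']$. Cross this annulus using $\varphi$ up to an intermediate radius and $\varphi'$ afterwards. As the intermediate radius varies, the angular displacement fills an interval of length
$$\Delta=|\tan\varphi-\tan\varphi'|\log(r'/r).$$
So an arc of angle $\beta$ in $Z$ on the entry circle produces an arc of angle $\min(\beta+\Delta,2\pi)$ in $Z$ on the exit circle.

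Suppose first that some bearing is outward at some radius $r<r_1$. By continuity, two bearings with different tangents are outward on an interval $[r,r']$. Cross outward, and return to radius $r$ by Lemma 4. Each round trip lengthens the arc by the same $\Delta>0$, until it is a full circle.

Otherwise, no bearing is outward at any radius $r<r_1$. At each such radius, perturb the bearings in (4) so that their cosines are nonzero. Both are then inward, at that radius and at nearby radii, and
$$|\tan\varphi-\tan\varphi'|\ge|\sin(\varphi-\varphi')|>\delta .$$
By compactness, the interval $[e^{-2\pi/\delta}r_1/2,\;r_1/2]$ splits into finitely many intervals, on each of which one such pair works. Crossing them in turn gives a total gain of at least $2\pi$. ∎

**Proof of Theorem 1 in the wide case.** Choose $p^*\in\mathcal P$ of diameter less than $\varepsilon$. Choose $0<r_1\le r_0$ so that the points $p_l^*$ are at least $3r_1$ apart, and take $\rho$ from Lemma 5. Choose $0<\eta\le\min(\rho,r_1)$ so small that $p\in\mathcal P$ whenever $\max_l|p_l-p_l^*|\le\eta$. Let $K$ be the compact set of configurations with
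$$|x_l-p_l^*|\le\eta\quad(l\le4),\qquad |x_j-p_1^*|\le\eta\quad(j\ge5).$$
In $K$ the anchors are at least $r_1$ apart.

Whenever each anchor is within $\eta$ of its point $p_l^*$, we can restore any one anchor to its point without changing the final positions of the others.

- To restore anchor 1, note that $Z(q)$ contains $x_2$, where $q$ is the current configuration. By Lemmas 4 and 5, it contains the disc of radius $\rho$ about $x_1$, and hence $p_1^*$. Bring robot 7 to $p_1^*$ and let robot 1 jump to it.
- To restore anchor $l\ne1$, first exchange the positions of robots 1 and $l$: let 6 jump to 1, then 1 to $l$, then $l$ to 6. The anchor positions still lie in $\mathcal P$. Move robot 1 to $p_l^*$ as above, and exchange again.

Starting from any $q\in K$, restore all four anchors and let the other robots jump to anchor 1. This attains an interior point of $K$. Hence some word maps $q$ into the interior of $K$. Append all $n(n-1)$ possible moves, with durations so short that the result is still in the interior.

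The same word works on a neighbourhood of $q$. By compactness, there is a finite list of words, each containing every edge, such that every point of $K$ is mapped into $K$ by one of them.

Start with the anchors at $p^*$ and all other robots at $p_1^*$, so that $D(0)<\varepsilon$. Apply suitable words from the list forever. Lemma 1 applies, and $D\ge r_1$ at the end of every word. ∎

### 2.6 The narrow case

Suppose now that no pair is wide. Choose $p^*\in\mathcal P$ of diameter less than $\varepsilon$. Let $K$ be the compact set of configurations with
$$x_l=p_l^*\quad(l\le4),\qquad |x_j-p_1^*|\le1\quad(j\ge5).$$
Fix an anchor $l$ and a configuration $q\in K$. We will let $l$ sense robot 7 without moving. All circles in the plane below are centred at $p_l^*$.

*Step 1: choosing a circle.* By Lemmas 3(a) and 4, there are $\beta,R>0$ such that $Z(q)$ contains an arc of angle $\beta$ on every circle of radius at most $R$.

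The pair $(l,7)$ is not wide. Taking $\delta$ small in the negation of (4), we find $r<R$ such that
$$u_{l7}(re^{i\varphi})=0\qquad\text{for all }\varphi\notin J,$$
where $J$ is a union of two closed arcs of total angle less than $\beta$.

Call a point on the circle of radius $r$ *safe* if its bearing from anchor $l$, in the configuration $q$, lies outside $J$. Every arc of angle $\beta$ on this circle contains a safe point.

*Step 2: stopping exactly on the circle.* There is a bearing $\varphi$ with $u_{7l}(re^{i\varphi})\cos\varphi>0$. Otherwise $\dot r\ge0$ everywhere on $|y|=r$ in (2). Nagumo's invariance theorem would then make $\{|y|\ge r\}$ forward invariant, contradicting convergence to $0$.

Hence some path of robot 7 following $l$ starts at a radius in $(r,R)$ and crosses the circle of radius $r$ transversally at a time $t_0>0$. Rotate this path so that its starting point runs through an arc of angle $\beta$ in $Z(q)$. The crossing point also runs through an arc of angle $\beta$, so it is safe for some rotation. By Lemma 3(b), the starting pose of that path is attainable by helper moves.

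Transversality and safety persist under small perturbations. So there are a word $w$ of helper moves, a compact neighbourhood $K_q$ of $q$ in $K$, and a compact arc $J'$ disjoint from $J$ with the following property. From any configuration in $K_q$, the word $w$, followed by a move $7\to l$ of a suitable duration in $[t_0/2,2t_0]$, gives
$$|y_{l7}|=r,\qquad \arg y_{l7}\in J'.$$

*Step 3: sensing without moving.* Now make the move $l\to7$. On the arcs $\{re^{i\varphi}:\varphi\notin J\}$, equation (2) reads $\dot y=-i\omega_{l7}(y)y$, which is tangent to the circle. By uniqueness, the solution stays on these arcs for a time $t_1>0$ that is uniform over initial bearings in $J'$. Give the move duration $t_1$. Throughout it $u_l=0$, so the position of anchor $l$ does not change.

*Step 4: returning to $K$.* Make every move $j\to k$ with $j\ge5$ and $k\ne j$, each for unit time. Then let each robot $j\ge5$ follow anchor 1 until the configuration is back in $K$. By (F1), a single duration for these last moves works for all initial configurations in $K_q$.

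For each $l$, finitely many of the sets $K_q$ cover $K$. The resulting words therefore have a bounded number of moves, with durations in a compact subset of $(0,\infty)$.

Start with the anchors at $p^*$ and all other robots at $p_1^*$, and apply these words for $l=1,2,3,4$ cyclically. Any four consecutive words contain all edges $l\to7$ with $l\le4$ and all edges $j\to k$ with $j\ge5$. These edges form a strongly connected digraph, so Lemma 1 applies. The anchors never change position, so $D\not\to0$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Take indices modulo $n$. Allow each robot $j$, independently of the others, the three neighbour sets
$$\{j+1\},\qquad\{j+1,j-3\},\qquad\{j+1,j+2\}.$$
All $3^n$ resulting graphs contain the directed $n$-cycle, so they are strongly connected.

Let $q^*$ place the robots in order on a regular $n$-gon with unit sides, with $\theta_j=\arg(x_{j+1}-x_j)-\pi/4$. For fixed $m$, we have $y_{j,j+m}\to me^{i\pi/4}$ as $n\to\infty$. The three values of $Y_j$ thus tend to $se^{i\pi/4}$ with $s=1,-2,3$. The three values of $\sqrt2\,(u_j,-\omega_j/\kappa)$ tend to
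$$(1,1),\qquad(-4,-2),\qquad(9,3).$$
These vectors span the plane, and $3(1,1)+3(-4,-2)+(9,3)=0$. So the origin is interior to their convex hull.

Consequently there is $n_0$, independent of $\kappa$, such that for $n\ge n_0$ the origin is interior to the convex hull of each robot's three inputs at $q^*$. On a connected open neighbourhood $O$ of $q^*$, convex combinations of the $3^n$ closed-loop fields therefore realize all sufficiently small inputs $(u_j,\omega_j)_{j\le n}$.

Let $K\subset O$ be a compact neighbourhood of $q^*$ on which $D\ge1/2$. By accessibility, small inputs of both signs steer any point of $K$ to $q^*$ within $O$, in positive time. By relaxation, a nonempty finite switching sequence steers that point into the interior of $K$.

By continuity and compactness, finitely many such sequences serve all of $K$. Concatenating them gives a signal $\mathcal G(t)$ with a dwell time $\tau_0>0$, and a solution that returns to $K$ at arbitrarily large times.

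Finally, for $s>0$, the pair $(s\,x(st),\theta(st))$ solves the closed loop of (1) for the signal $\mathcal G(st)$, whose dwell time is $\tau_0/s$. Taking $s$ small proves the theorem. ∎

## 4. Proof of Theorem 3

Let $P$ be the stochastic matrix with $P_{jk}=1/|N_j|$ for $k\in N_j$, and with $P_{jj}=1$ if $N_j=\emptyset$. Put
$$f=(P-I)x,\qquad v=\dot x,\qquad w=Pv .$$
Then $f_j=(a_j+ib_j)e^{i\theta_j}$ and $\dot f_j=w_j-v_j$. Write $r_j=|f_j|$.

As in [1], we use a homogeneous Lyapunov function with a heading term and left-eigenvector weights. The new ingredient is inequality (5) below. It bounds the gain from $w_j$ to $v_j$ by one, and this is why no tuning is needed.

**One robot.** Drop the index and set
$$S(a,b)=\tfrac13r^3-\tfrac14r^2a,$$
so that $r^3/12\le S\le 7r^3/12$. Direct differentiation gives
$$S_a=u,\qquad S_b=b(r-a/2),\qquad bS_a-aS_b=-\tfrac14r^2b .$$
Put $\sigma=(S_a+iS_b)e^{i\theta}$. Then $|\sigma|^2\le u^2+\frac94r^2b^2$. Since
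$$\frac{d}{dt}(a+ib)=e^{-i\theta}w-u-i\omega(a+ib)$$
and $\omega=5b$, we have $\dot S=\operatorname{Re}(\bar\sigma w)-u^2-\frac54r^2b^2$. Now use $2\operatorname{Re}(\bar\sigma w)=|w|^2+|\sigma|^2-|w-\sigma|^2$ and $|v|^2=u^2$ to get
$$\dot S\le\tfrac12\big(|w|^2-|v|^2\big)-\tfrac12|w-\sigma|^2-\tfrac18r^2b^2. \tag{5}$$
By convexity, we also have $|w_j|^2\le\sum_kP_{jk}|v_k|^2$.

**The roots.** Let $A$ be the set of roots. It is strongly connected and has no outgoing edges. So $P$ restricted to $A$ has a positive stationary distribution $\pi$, and $\sum_A\pi_jf_j=0$. For $W_A=\sum_A\pi_jS_j$, inequality (5) and stationarity give
$$\dot W_A\le-Q,\qquad Q=\sum_A\pi_j\Big(\tfrac12|w_j-\sigma_j|^2+\tfrac18r_j^2b_j^2\Big).$$

Suppose $Q=0$. Then $b_j=0$ and $w_j=\sigma_j=v_j$ for all $j\in A$. Thus $Pv=v$ on $A$, so $v$ is constant on $A$. Since $b_j=0$, we also have $v_j=(|a_j|-\frac34a_j)f_j$. If the common velocity were nonzero, every $f_j$ with $j\in A$ would be a positive multiple of it, contradicting $\sum_A\pi_jf_j=0$. So it is zero, and $f_j=0$ on $A$.

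The function $Q$ is continuous and homogeneous of degree four in $(f_j)_{j\in A}$, and the headings range over a compact set. Hence $Q\ge c\sum_Ar_j^4$. Here and below, $c$ and $C$ denote positive constants depending only on the graph.

**The other robots.** Let $B$ be the complement of $A$. Every vertex has a path to $A$, so the block $P_{BB}$ has spectral radius less than one. The row vector $\gamma=\mathbf 1^\top(I-P_{BB})^{-1}$ has all entries at least one. For $W_B=\sum_B\gamma_jS_j$, inequality (5) gives
$$\dot W_B\le-\sum_B\Big(\tfrac12u_j^2+\tfrac18r_j^2b_j^2\Big)+C\sum_Ar_j^4\le-c\sum_Br_j^4+C\sum_Ar_j^4 .$$
The second inequality holds because $u_j=b_j=0$ forces $r_j=0$.

For a large constant $L$, the function $W=LW_A+W_B$ therefore satisfies $\dot W\le-cW^{4/3}$. The graph is rooted, so the kernel of $P-I$ consists of the constant vectors. Hence $cD^3\le W\le CD^3$. Integrating gives $D(t)\le CD(0)/(1+tD(0))$, which also yields global existence and stability. ∎

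## 5. Proof of Theorem 4

The law combines the classical look-ahead point [13] with the decreasing gains used in stochastic consensus [14].

Define $P(t)$ and $f$ as in Section 4. We have $\lambda_j(t)=1/(t+c_j)$ with $c_j=1/\lambda_j(0)$. The function $\Lambda=\max_j\lambda_j$ satisfies $\int_s^\infty\Lambda^2=\Lambda(s)$. Solutions are global because $|\dot x_j|\le\Lambda(0)D$.

Put $z_j=x_j+\lambda_je^{i\theta_j}$. Then $\dot z_j=\lambda_jf_j-\lambda_j^2e^{i\theta_j}$, which can be written as
$$\dot z_j=\lambda_j\sum_kP_{jk}(z_k-z_j)+d_j,\qquad d_j=-\lambda_j\sum_kP_{jk}\lambda_ke^{i\theta_k}.$$
Note that $|d_j|\le\Lambda^2$. Let $\Phi(t,s)$ be the transition matrix of the linear part. It is stochastic, and
$$z(t)=\Phi(t,s)z(s)+\int_s^t\Phi(t,s')d(s')\,ds'. \tag{6}$$

**Confinement and stability.** By (6), for $t\ge s$ each $x_j(t)$ lies within $3\Lambda(s)$ of the convex hull of the positions at time $s$. Taking $s=0$ gives the confinement claim.

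It also follows that $D(t)\le D(s)+6\Lambda(s)$ for $t\geq s$. Given $\varepsilon$, choose $s$ with $6\Lambda(s)<\varepsilon/2$. On $[0,s]$ we have $D\le D(0)e^{2\Lambda(0)s}$. These two bounds prove stability.

**Convergence.** Let the signal be admissible and put $T'=T+2\tau$. For every time block of length $T'$, there is a rooted graph each of whose edges is present for time at least $\tau$ in the block. Indeed, take the union of the graphs over the middle subinterval of length $T$.

Let $t\ge\max(T',c_1,\dots,c_n)$. On $[t,2t]$ we have $1/(3t)\le\lambda_j\le1/t$. This interval contains at least $t/(2T')$ disjoint blocks, and one rooted graph occurs for at least a fraction $2^{-n^2}$ of them. Each edge $j\to k$ of that graph satisfies
$$\int_t^{2t}\lambda_jP_{jk}\ge\frac{\tau\,2^{-n^2}}{6nT'} .$$

Since $\int_t^{2t}\lambda_j\le1$, the diagonal entries of $\Phi(s,t)$ are at least $e^{-1}$ for $s\in[t,2t]$. It follows that $\Phi_{jk}(2t,t)\ge e^{-2}\int_t^{2t}\lambda_jP_{jk}$ for $j\ne k$. So there is $\eta>0$, independent of $t$, such that the entries of $\Phi(2t,t)$ are at least $\eta$ on the diagonal and on the edges of a rooted graph.

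We finish with a standard product argument (compare [15]). Take $n^2$ consecutive dyadic intervals. Some vertex $k$ is a root of at least $n$ of their graphs. Let $I_m$ be the set of $j$ such that the $(j,k)$ entry of the transition matrix over the first $m$ intervals is at least $\eta^m$.

The sets $I_m$ are nondecreasing and start from $I_0=\{k\}$. They grow strictly whenever $k$ is a root of the next graph, until they contain every vertex. Thus the transition matrix over all $n^2$ intervals has a column bounded below by $\eta^{n^2}$. It therefore contracts diameters by the factor $1-\eta^{n^2}$.

Stochastic matrices do not enlarge convex hulls. So for every $s$ and every $\zeta\in\mathbb C^n$, the vector $\Phi(t,s)\zeta$ converges as $t\to\infty$ to a vector with equal entries. Since $d$ is integrable, dominated convergence in (6) shows that all $z_j$ converge to one point. The positions $x_j$ have the same limit, because $\lambda_j\to0$. Hence $a_j,b_j\to0$, and the inputs tend to zero. ∎

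## 6. Scope

Theorem 1 concerns laws that, like the linear consensus law, must work without knowledge of $T$ and $\tau$. It does not exclude a memoryless law designed for prescribed values of these constants, although Theorem 2 excludes (1) for large $n$. I have not settled the cases $3\le n\le6$, or whether time-periodic feedback escapes the obstruction. The state in Theorem 4 acts as an unsynchronized clock, and the convergence it gives can be slow.
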